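\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Bad}{\mathsf{Bad}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fav}{Fav}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bounded projections and Lipschitz graphs]{A short proof of the
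quantitative Besicovitch projection theorem for irregular sets of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\k{a}browski proved that if length measure on a bounded AD-regular set
$E\subset\R^2$ has uniformly bounded projections in a large measurable set of
directions, then a big piece of $E$ lies on a Lipschitz graph, whose constant
does not depend on the size of the set of directions. We give a short,
self-contained proof. The main new step is a telescoping sum which counts
separated points in tubes. It takes the place of the dyadic lattice and the
corona decomposition in the original argument. No Fourier analysis and no
earlier result on projections or rectifiability is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Besicovitch projection theorem}
For $\theta\in\TT\coloneqq\R/\Z$ let
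$\pi_\theta(x,y)\coloneqq x\cos(2\pi\theta)+y\sin(2\pi\theta)$. The
\emph{Favard length} of a Borel set $E\subset\R^2$ is
$\Fav(E)\coloneqq\int_0^1\HH(\pi_\theta(E))\,d\theta$. By a \emph{Lipschitz
graph} $\Gamma$ we mean a rotated copy of the graph of a Lipschitz function
$\R\to\R$, and $\lip(\Gamma)$ is the Lipschitz constant of that function.
Besicovitch showed that projections detect such graphs.

\begin{theoremalph}[\cite{Bes}]\label{thm:Bes}
If a Borel set $E\subset\R^2$ has finite length and positive Favard length,
then some Lipschitz graph meets $E$ in a set of positive length.
\end{theoremalph}

\subsection{The quantitative theorem}
To control the graph in Theorem~\ref{thm:Bes}, one replaces finite length by a
scale-invariant condition.

\begin{definition}
A closed set $E\subset\R^2$ is \emph{AD-regular with constant $C_0$} if
$C_0^{-1}r\le\HH(E\cap B(p,r))\le C_0r$ whenever $p\in E$ and $0<r<\diam(E)$.
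\end{definition}

The purpose of this article is to reprove the main result of \cite{Dab22},
which we state with the bounds that our argument gives.

\begin{theorem}\label{thm:main}
Let $0<s<1$ and $1<C_0,M<\infty$. Let $E\subset\R^2$ be bounded and AD-regular
with constant $C_0$, and write $\mu=\HH|_E$. Suppose that $G\subset\TT$ is
measurable, that $\HH(G)\ge s$, and that the push-forward measures
$\pi_\theta\mu$ satisfy
\begin{equation}\label{eq:hyp}
\|\pi_\theta\mu\|_{L^\infty(\R)}\le M\qquad\text{for every }\theta\in G.
\end{equation}
Then there is a Lipschitz graph $\Gamma$ such that
\[
\lip(\Gamma)\le 1536\,C_0M\qquad\text{and}\qquad
\HH(E\cap\Gamma)\ge\exp(-Cs^{-C})\,\HH(E),
\]
where $C$ depends only on $C_0$ and $M$.
\end{theorem}

As in \cite{Dab22}, the set $G$ need not contain an interval, and the bound on
$\lip(\Gamma)$ does not involve $s$.

\subsection{Comparison with earlier proofs}
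When $G$ is an interval, a big piece of a Lipschitz graph was found by
Martikainen and Orponen \cite{MO}, who only need an averaged $L^2$ version of
\eqref{eq:hyp}. The proof for general $G$ in \cite{Dab22} relies on the main
proposition of \cite{MO}, on a Fourier-analytic inequality of Chang and Tolsa
\cite{CT}, and on Theorem~\ref{thm:Bes}. Its core is an estimate which passes
from a narrow cone to a wider one. That estimate is obtained from a lattice of
anisotropic dyadic cubes, a corona decomposition, separate bounds for interior
and exterior energies, and a geometric construction of gaps in a projection.

D\k{a}browski later extended this method to prove the following.

\begin{theoremalph}[\cite{Dab24}]\label{thm:Fav}
If $E\subset\R^2$ is bounded and AD-regular with constant $C_0$, and
$\Fav(E)\ge\kappa\HH(E)$, then there is a Lipschitz graph $\Gamma$ with
$\lip(\Gamma)\lesssim_{\kappa,C_0}1$ and
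$\HH(E\cap\Gamma)\gtrsim_{\kappa,C_0}\HH(E)$.
\end{theoremalph}

Since \eqref{eq:hyp} gives $\Fav(E)\ge sM^{-1}\HH(E)$, this yields a version of
Theorem~\ref{thm:main} in which $\lip(\Gamma)$ also depends on $s$. Its proof
elaborates on the one in \cite{Dab22}. We know of no other route to
Theorem~\ref{thm:main}.

The proof below uses none of the results or multiscale constructions just
listed. Its tools are the pigeonhole principle, Fubini's theorem and Jensen's
inequality. It uses \eqref{eq:hyp} in an essential way, and it does not recover
Theorem~\ref{thm:Fav}.

\subsection{Related results and sources of ideas}
Two ideas are taken from \cite{Dab22}: enlarging the set of good directions in
boundedly many steps, and charging pairs of points in a wide cone to gaps in a
projection. Counting bad scales goes back to \cite{MO}, and our energy is a form
of the conical energy of \cite{CT}. Lemma~\ref{lem:tube} is the familiar
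observation that a projection with bounded density is a regular mapping in the
sense of David and Semmes \cite{DS}. The covering argument in
Corollary~\ref{cor:main} is of the ``growing ink spots'' type \cite{KS}. The
last step of the proof is a randomized form of Jones's coding argument
\cite{Jones}, and it replaces the main proposition of \cite{MO}. What we believe
to be new is the counting argument in Sections~\ref{sec:count} and
\ref{sec:key}, and the resulting Proposition~\ref{prop:main}.

For other quantitative forms of Theorem~\ref{thm:Bes}, see \cite{Tao,Orp} and
the survey \cite{Tolsa}.

\subsection{Plan of the article}
Section~\ref{sec:sketch} describes the argument informally.
Section~\ref{sec:prel} fixes coordinates and records two elementary lemmas.
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from the main
proposition. That proposition is proved in Section~\ref{sec:count}, apart from
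one geometric lemma, whose proof is in Section~\ref{sec:key}.

\section{Sketch of the proof}\label{sec:sketch}

To an interval of directions $I$ we attach two numbers. The first, $b(I)$, is
the integral over $p\in E$ of the number of dyadic scales at which $E$ meets
the cone with vertex $p$ and directions in $I$. It is monotone in $I$. The
second, the conical energy $\E(I)$, is additive in $I$. If $I$ contains a good
direction, then $\E(I)\lesssim|I|\,b(I)$, and $b(I)\lesssim1$ once $I$ is short
enough. The main proposition is a converse with room to spare:
\[
b(8I)\lesssim 1+\E(I)/|I|\qquad\text{if $I$ is centered at a good direction.}
\]
Together, these facts show that the intervals with $b\le\Lambda\lambda$, for a
large constant $\Lambda$, cover a definite proportion more than those with
$b\le\lambda$. After $\lesssim\log(4/s)$ steps there is no room left, so $b(J)$
is bounded for an interval $J$ of length $\sim(C_0M)^{-1}$. A random choice then
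produces the graph.

For the main proposition, we count the points of $E$ in a tube of width $r$
whose heights are $h$-separated, and we integrate over all parallel tubes. The
result $A(r,h)$ is bounded for $r\le h$. It decreases when the tubes are made
thinner, and it increases when $h$ is made smaller. A pair of points in the wide
cone forces either a decrease of the first kind (a gap) or an increase of the
second kind. An increase of the second kind requires a pair of points in the
narrow cone, so it is paid for by $\E(I)$. When $r$ and $h$ are halved together
again and again, the total decrease equals the total increase up to a bounded
error. Hence $\E(I)$ pays for the gaps too.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Lebesgue measure on $\R$ is denoted by $|\cdot|$. We write
$I(t,\delta)\coloneqq[t-\delta,t+\delta]$, and $cI$ is the interval concentric
with $I$ of length $c|I|$. Points of the plane are written $p=(x_p,y_p)$, and
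$y_p$ is the \emph{height} of $p$. A set is \emph{$h$-separated} if the heights
of any two of its points differ by more than $h$.

For $t\in\R$ we define a projection, the corresponding tubes, and boxes:
\begin{gather*}
P_t(p)\coloneqq x_p-ty_p,\qquad
T_t(v,r)\coloneqq\{q\in\R^2:|P_t(q)-v|<r\},\\
S_t(p,r)\coloneqq\{q\in\R^2:|P_t(q-p)|<r,\ |y_q-y_p|<r\}.
\end{gather*}
If $y_p\ne y_q$, we set $\tau(p,q)\coloneqq(x_p-x_q)/(y_p-y_q)$, so that
\begin{equation}\label{eq:slope}
|P_t(p-q)|=|\tau(p,q)-t|\,|y_p-y_q|.
\end{equation}
The pair $(p,q)$ has \emph{scale $k$} if $2^{-k-1}<|y_p-y_q|\le2^{-k}$.

\subsection{Constants and normalization}
From now on $E,\mu,G$ are as in Theorem~\ref{thm:main}. The constants denoted by
$C$, and those implicit in $\lesssim$, depend only on $C_0$ and $M$. We fix
\[
N\coloneqq\lfloor12C_0M\rfloor,\qquad L\coloneqq8N,\qquad
\delta_0\coloneqq\frac1{16L},\qquad J\coloneqq[-\delta_0,\delta_0].
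\]

We may assume that $\mu(E)>0$ and, after a dilation, that $\diam(E)=1$. Let
$\alpha\coloneqq(2\pi)^{-1}\arctan\delta_0$. By averaging, some arc of length
$2\alpha$ meets $G$ in measure at least $2\alpha s$. We rotate the plane so that
this arc is $[-\alpha,\alpha]$, and we put
\[
H\coloneqq\{-\tan(2\pi\theta):\theta\in G\cap[-\alpha,\alpha]\}\subset J.
\]
Then $|H|\ge4\pi\alpha s\ge s\delta_0$. For $t=-\tan(2\pi\theta)$ we have
$\pi_\theta=\cos(2\pi\theta)P_t$, so \eqref{eq:hyp} gives
\begin{equation}\label{eq:upper}
\mu(P_t^{-1}(I))\le M|I|\qquad\text{for all $t\in H$ and all intervals $I$.}
\end{equation}
Since $S_t(p,r)\supset B(p,r/2)$ for $t\in J$, we also have
\begin{equation}\label{eq:lower}
\mu(S_t(p,r))\ge\frac r{2C_0}\qquad\text{for $t\in H$, $p\in E$, $0<r\le1$.}
\end{equation}
The set $P_t(E)$ lies in an interval of length $2$, so
$(2C_0)^{-1}\le\mu(E)\le2M$.

\begin{lemma}\label{lem:tube}
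Let $t\in H$, $v\in\R$ and $0<r\le1$. An $r$-separated subset of
$E\cap\overline{T_t(v,r)}$ has at most $N$ points.
\end{lemma}

\begin{proof}
The boxes $S_t(p,r/2)$ around these points are disjoint, and each has measure at
least $r/(4C_0)$. They lie in $T_t(v,3r/2)$, which has measure at most $3Mr$.
\end{proof}

\subsection{Bad scales and conical energy}
For a closed interval $I\subset\R$ and an integer $k\ge0$, let $\Bad_k(I)$ be
the set of $p\in E$ for which there is $q\in E$ such that $(p,q)$ has scale $k$
and $\tau(p,q)\in I$. This set is $\sigma$-compact. Fix an integer $K\ge1$, on
which no constant will depend, and define
\[
b(I)\coloneqq\sum_{k=0}^{K-1}\mu(\Bad_k(I)),\qquad
\E(I)\coloneqq\iint_{\substack{|y_p-y_q|>2^{-K}\\ \tau(p,q)\in I}}
\frac{d\mu(p)\,d\mu(q)}{|y_p-y_q|}.
\]
Note that $b$ is monotone under inclusion, and that $\E$ is a measure.

\begin{lemma}\label{lem:easy}
Let $t\in H$.
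\begin{enumerate}
\item[(a)] If $t\in I$, then $\E(I)\le4M|I|\,b(I)$.
\item[(b)] We have $b(I(t,2^{-K}))\le\lambda_0\coloneqq4NM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $p\in E$ and $0\le k<K$, and consider the points $q\in E$ such that
$(p,q)$ has scale $k$ and $\tau(p,q)\in I$. There are none unless
$p\in\Bad_k(I)$. They satisfy $|P_t(q-p)|\le2^{-k}|I|$ by \eqref{eq:slope}, so
they form a set of measure at most $2^{1-k}M|I|$. On this set the integrand in
$\E(I)$ is at most $2^{k+1}$. Integrate in $p$ and sum over $k$.

(b) Fix $p\in E$. For each $0\le k<K$ with $p\in\Bad_k(I(t,2^{-K}))$, choose a
point $q_k$ as in the definition of this set. By \eqref{eq:slope},
$|P_t(q_k-p)|\le2^{-K}$. If $k+2\le k'<K$, then the heights of $q_k$ and
$q_{k'}$ differ by more than $2^{-k-1}-2^{-k'}\ge2^{-K}$. By
Lemma~\ref{lem:tube}, at most $N$ even and at most $N$ odd values of $k$ occur.
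Thus $b(I(t,2^{-K}))\le2N\mu(E)\le4NM$.
\end{proof}

\section{Main proposition and proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{prop}\label{prop:main}
There is $C_1=C_1(C_0,M)\ge1$ such that for all $t\in H$ and
$0<\delta\le\delta_0$
\[
b(I(t,8\delta))\le C_1\Big(1+\frac{\E(I(t,\delta))}{\delta}\Big).
\]
\end{prop}

We postpone the proof to Section~\ref{sec:count}, and first use the proposition
to pass from $H$ to the whole interval $J$.

\begin{cor}\label{cor:main}
We have $b(J)\le Cs^{-C}$.
\end{cor}

\begin{proof}
Choose a finite set $H_0\subset H$ such that the intervals
$I(t,2^{-K}\delta_0)$, $t\in H_0$, cover $H$. For $t\in H_0$ and
$\lambda\ge\lambda_0$, let $Q_\lambda(t)$ be the largest of the intervals
\[
Q=I(t,2^{-j}\delta_0),\qquad 0\le j\le K,
\]
which satisfy $b(4Q)\le\lambda$. It exists by Lemma~\ref{lem:easy}(b), because
$4\delta_0\le1$. The sets $U_\lambda\coloneqq\bigcup_{t\in H_0}Q_\lambda(t)$
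increase with $\lambda$, and $H\subset U_\lambda\subset2J$. Put
$\Lambda\coloneqq18C_1M$ and $\varepsilon\coloneqq(64C_1M)^{-1}$. We claim that
\begin{equation}\label{eq:growth}
|U_\lambda|\le(1-\varepsilon)|U_{\Lambda\lambda}|\qquad
\text{whenever $\lambda\ge\lambda_0$ and $\Lambda\lambda<b(J)$.}
\end{equation}

Fix $t\in H_0$ and let $Q\coloneqq Q_{\Lambda\lambda}(t)$. Since
$I(t,4\delta_0)\supset J$, the radius of $Q$ is less than $\delta_0$. So, by
maximality,
\[
b(4Q)\le\Lambda\lambda<b(8Q).
\]
Cut $Q$ at the points of $H_0$ into closed intervals $g$. Each $g$ has an
endpoint in $H_0$, and no point of $H_0$ in its interior. There are two cases.
\begin{itemize}
\item The middle half $\frac12g$ meets some $Q_\lambda(t')$. As $t'$ is not
interior to $g$, the radius of $Q_\lambda(t')$ is at least $|g|/4$. Hence
$g\subset4Q_\lambda(t')$, and so $b(g)\le\lambda$.
\item The middle half $\frac12g$ misses $U_\lambda$. Such intervals have total
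length at most $2|Q\setminus U_\lambda|$, and they satisfy
$b(g)\le b(4Q)\le\Lambda\lambda$.
\end{itemize}
Applying Lemma~\ref{lem:easy}(a) to every $g$ and summing, we get
\[
\E(Q)\le4M\lambda|Q|+8M\Lambda\lambda\,|Q\setminus U_\lambda|.
\]
Proposition~\ref{prop:main}, with $\delta=|Q|/2$, now gives
\[
\Lambda\lambda<b(8Q)\le C_1(1+8M\lambda)
+16C_1M\Lambda\lambda\,\frac{|Q\setminus U_\lambda|}{|Q|}.
\]
The first term on the right is at most $9C_1M\lambda=\Lambda\lambda/2$.
Therefore $|Q\setminus U_\lambda|\ge2\varepsilon|Q|$.

Take a minimal subfamily of the intervals $Q_{\Lambda\lambda}(t)$ which covers
$U_{\Lambda\lambda}$. No point lies in three of its members. Summing over this
subfamily,
\[
|U_{\Lambda\lambda}\setminus U_\lambda|\ge\frac12\sum_Q|Q\setminus U_\lambda|
\ge\varepsilon\sum_Q|Q|\ge\varepsilon|U_{\Lambda\lambda}|,
\]
which proves \eqref{eq:growth}.

If $b(J)>\Lambda^n\lambda_0$, then $n$ applications of \eqref{eq:growth} give
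\[
s\delta_0\le|H|\le|U_{\lambda_0}|\le(1-\varepsilon)^n\cdot4\delta_0.
\]
This is false for $n=\lfloor\varepsilon^{-1}\log(4/s)\rfloor+1$. For this $n$ we
thus have $b(J)\le\Lambda^n\lambda_0\le Cs^{-C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta(p)\coloneqq\#\{k\ge0:p\in\Bad_k(J)\}$. Letting $K\to\infty$ in
Corollary~\ref{cor:main}, and recalling that $\mu(E)\ge(2C_0)^{-1}$, we obtain
$\int\beta\,d\mu\le Cs^{-C}\mu(E)$.

For $k\ge0$, give the point $p$ the color
$c_k(p)\coloneqq\lfloor2^{k+1}y_p\rfloor \bmod 3$. If $(p,q)$ has scale $k$,
then the two integer parts differ by $1$ or $2$, so $c_k(p)\ne c_k(q)$. Choose
$\omega_0,\omega_1,\dots\in\Z/3\Z$ independently and uniformly at random, and
set
\[
F\coloneqq\{p\in E:\ c_k(p)=\omega_k\text{ for every $k$ with }p\in\Bad_k(J)\}.
\]
A given $p\in E$ lies in $F$ with probability $3^{-\beta(p)}$. By Fubini's
theorem and Jensen's inequality, some choice of the $\omega_k$ gives
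\[
\mu(F)\ge\int3^{-\beta}\,d\mu\ge\exp(-Cs^{-C})\,\mu(E).
\]

Let $p,q\in F$ have different heights, and let $k\ge0$ be the scale of $(p,q)$.
If $\tau(p,q)\in J$, then both points lie in $\Bad_k(J)$, and
$c_k(p)=\omega_k=c_k(q)$, which is impossible. Hence
\[
|y_p-y_q|\le\delta_0^{-1}|x_p-x_q|\qquad\text{for all }p,q\in F.
\]
So $F$ is the graph of a $\delta_0^{-1}$-Lipschitz function on a subset of $\R$.
This function extends to $\R$ with the same constant, and
$\delta_0^{-1}=128N\le1536\,C_0M$.
\end{proof}

\section{Counting separated points in tubes}\label{sec:count}

In this section we prove Proposition~\ref{prop:main}. Fix $t\in H$ and
$0<\delta\le\delta_0$. We abbreviate $u_p\coloneqq P_t(p)$, $T\coloneqq T_t$,
$S\coloneqq S_t$, and $\Bad_k\coloneqq\Bad_k(I(t,8\delta))$.

\subsection{The counting function}
Let $m(v,r,h)$ be the largest cardinality of an $h$-separated subset of
$E\cap T(v,r)$, and let
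\[
A(r,h)\coloneqq\int_\R m(v,r,h)\,dv.
\]
The integer $m(v,r,h)$ is non-decreasing in $r$ and non-increasing in $h$. It is
lower semicontinuous in $v$, because the tubes are open. By
Lemma~\ref{lem:tube}, and since $P_t(E)$ lies in an interval of length $2$,
\begin{equation}\label{eq:mbound}
m(v,r,h)\le N\quad\text{and}\quad A(r,h)\le4N\qquad\text{if }r\le\min(h,1).
\end{equation}

To each $k\ge0$ we associate the lengths
\[
h_k\coloneqq2^{-k},\qquad \rho_k\coloneqq\frac{h_k}L,\qquad
R_k\coloneqq8\delta h_k,\qquad r_k\coloneqq\frac{\delta\rho_k}8.
\]
Note that $R_k=64Lr_k$, and that $2R_k\le\rho_k$ because $\delta\le\delta_0$.
Define
\begin{align*}
W_k&\coloneqq\{v\in\R:\ m(v,r_k,\rho_k)>m(v,r_k/2,2h_k)\},\\
V_k&\coloneqq\{v\in\R:\ m(v,r_k,\rho_k)>m(v,r_k,4h_k)\}.
\end{align*}
The key geometric lemma says that $W_k$ detects the wide cone.

\begin{lemma}\label{lem:key}
If $p\in\Bad_k$, then $W_k\cap(u_p-2R_k,u_p+2R_k)$ contains an interval of
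length $r_k/2$.
\end{lemma}

It is proved in Section~\ref{sec:key}.

\subsection{Proof of Proposition \ref{prop:main}}
Call $k\ge0$ \emph{coarse} if $\rho_k/2\ge2^{-K}$. At most $\log_2(2L)$ of the
integers $0\le k<K$ are not coarse, and together they contribute at most
$\mu(E)\log_2(2L)\lesssim1$ to $b(I(t,8\delta))$. So it suffices to prove
\begin{equation}\label{eq:chain}
\sum_k\mu(\Bad_k)\ \lesssim\ \sum_k|W_k|\ \lesssim\ 1+\sum_k|V_k|\ \lesssim\
1+\frac{\E(I(t,\delta))}\delta,
\end{equation}
where all sums are over coarse $k$. We prove the three inequalities in turn.

\subsubsection*{The wide cone}
By Lemma~\ref{lem:key}, Fubini's theorem and \eqref{eq:upper},
\[
\frac{r_k}2\,\mu(\Bad_k)\le\int_{W_k}\mu(T(v,2R_k))\,dv\le4MR_k|W_k|.
\]
Thus $\mu(\Bad_k)\le512ML\,|W_k|$.

\subsubsection*{Telescoping}
Put $a_k\coloneqq A(r_k,4h_k)$, so that $a_{k+1}=A(r_k/2,2h_k)$. The function
$m(\cdot,r_k,\rho_k)-m(\cdot,r_k/2,2h_k)$ is non-negative, and it is at least
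$1$ on $W_k$. The function $m(\cdot,r_k,\rho_k)-m(\cdot,r_k,4h_k)$ vanishes off
$V_k$, and it is at most $N$ by \eqref{eq:mbound}. Hence
\[
|W_k|\le A(r_k,\rho_k)-a_{k+1}\le a_k-a_{k+1}+N|V_k|.
\]
The coarse integers form an initial segment, and $a_0\le4N$ by
\eqref{eq:mbound}. Summing, we get $\sum_k|W_k|\le4N+N\sum_k|V_k|$.

\subsubsection*{The narrow cone}
Let
\[
\cP_k\coloneqq\{(p,q):\ \rho_k/2<|y_p-y_q|<5h_k,\ \tau(p,q)\in I(t,\delta)\}.
\]
Suppose that $v\in V_k$. A largest $\rho_k$-separated subset of $E\cap T(v,r_k)$
is then not $4h_k$-separated, so it contains points $p,q$ with
$\rho_k<|y_p-y_q|\le4h_k$. Any $p'\in S(p,r_k)$ and $q'\in S(q,r_k)$ lie in
$T(v,2r_k)$. Since $2r_k\le\rho_k/2$, they satisfy
$\rho_k/2<|y_{p'}-y_{q'}|<5h_k$, and by \eqref{eq:slope}
\[
|\tau(p',q')-t|\le\frac{4r_k}{\rho_k/2}=\delta.
\]
So $(p',q')\in\cP_k$, and \eqref{eq:lower} gives
\[
(\mu\times\mu)\big(\cP_k\cap(T(v,2r_k)\times T(v,2r_k))\big)
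\ge\frac{r_k^2}{4C_0^2}.
\]
We integrate this over $v\in V_k$. A given point lies in $T(v,2r_k)$ for a set
of $v$ of measure $4r_k$, so
\[
|V_k|\le\frac{16C_0^2}{r_k}(\mu\times\mu)(\cP_k)
=\frac{128C_0^2L}\delta\,2^k(\mu\times\mu)(\cP_k).
\]
For a fixed pair $(p,q)$, the sum of $2^k$ over all $k$ with $(p,q)\in\cP_k$ is
at most $10/|y_p-y_q|$. If $k$ is coarse, then all pairs in $\cP_k$ have
$|y_p-y_q|>2^{-K}$. Therefore
\[
\sum_k|V_k|\le1280\,C_0^2L\,\frac{\E(I(t,\delta))}\delta.
\]
This proves \eqref{eq:chain}, and with it Proposition~\ref{prop:main}. \qed

\section{Proof of the key geometric lemma}\label{sec:key}

We drop the index $k$ from $h_k,\rho_k,R_k,r_k$ and $W_k$. Let $p\in\Bad_k$. By
\eqref{eq:slope}, there is $q\in E$ with
\[
h/2<|y_p-y_q|\le h\qquad\text{and}\qquad|u_p-u_q|\le R.
\]
We assume that $u_p\le u_q$. The other case follows by reversing the direction
of the $u$-axis.

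\subsection{An empty band}
There is $d\in[0,h/4]$ such that
\begin{equation}\label{eq:band}
\text{no $z\in E$ satisfies both }|u_z-u_p|\le\rho
\text{ and }d<|y_z-y_p|\le d+\rho.
\end{equation}
Otherwise we could pick such a point $z$ for each of the values
$d=0,2\rho,\dots,2N\rho=h/4$. These $N+1$ points would form a $\rho$-separated
subset of $E\cap\overline{T(u_p,\rho)}$, contrary to Lemma~\ref{lem:tube}.

\subsection{A rightmost point}
The set
\[
\{z\in E:\ u_p\le u_z\le u_q,\ |y_z-y_p|\le d\}
\]
is compact and contains $p$. Let $w$ be a point of this set with $u_w$ maximal.
The interval $(u_w+r/2,\,u_w+r)$ has length $r/2$ and lies in $(u_p,u_p+2R)$. We
show that it is contained in $W$.

Suppose that some $v$ in this interval is not in $W$. Let $Z$ be a largest
$2h$-separated subset of $E\cap T(v,r/2)$. Then $Z$ is also a $\rho$-separated
subset of $E\cap T(v,r)$. Since $v\notin W$, it is a largest one, so no point
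can be added to it. In other words,
\begin{equation}\label{eq:net}
\text{for every $e\in E\cap T(v,r)$ there is $z\in Z$ with }|y_z-y_e|\le\rho.
\end{equation}

Apply \eqref{eq:net} to $w\in T(v,r)$, and call the resulting point $z$. As
$z\in T(v,r/2)$,
\[
u_p\le u_w<v-r/2<u_z<v+r/2<u_w+3r/2\le u_p+2R\le u_p+\rho.
\]
Also $|y_z-y_p|\le d+\rho$, and \eqref{eq:band} improves this to
$|y_z-y_p|\le d$. Since $u_z>u_w$, the choice of $w$ forces $u_z>u_q$.

We now have $u_w\le u_q<u_z$, with $w,z\in T(v,r)$, and so $q\in T(v,r)$. By
\eqref{eq:net}, there is $z'\in Z$ with $|y_{z'}-y_q|\le\rho$. The number
$|y_z-y_{z'}|$ differs from $|y_p-y_q|\in(h/2,h]$ by at most $d+\rho<h/2$. Hence
\[
0<|y_z-y_{z'}|<2h,
\]
which is impossible because $Z$ is $2h$-separated. This proves
Lemma~\ref{lem:key}, and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
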